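# Completing the square: a short proof of well-posedness and convergence for the $k$-photon Lindblad equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Azouit, Sarlette and Rouchon proved that the Lindblad equation with jump operator $L=a^k-\alpha^k$ is well posed in a weighted trace class. They also proved that states converge to the span of $k$ coherent states, and that there are $k^2$ bounded conserved observables. We give a short proof of all three theorems. The resolvent is built by splitting one vector into three and expanding two squared norms. The same computation gives the decay rate $k!$, and convergence follows from a direct Cauchy estimate. No compactness, cutoff, operator integral or core argument is needed.

## 1. The theorem

Let $\mathcal H=\ell^2(\mathbb N)$, with basis $|n\rangle$ and inner product antilinear in the first variable. Let $a|n\rangle=\sqrt n\,|n-1\rangle$ and $N|n\rangle=n|n\rangle$. Fix an integer $k\ge1$ and a real $\alpha>0$, and put
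$$L=a^k-\alpha^k\qquad\text{on}\qquad \mathcal V=\Big\{v\in\mathcal H:\sum_n n^k|v_n|^2<\infty\Big\}.$$
Since $a^k$ is a weighted shift with weights of order $n^{k/2}$, the operator $L$ is closed and $D(L^*)=\mathcal V$. By von Neumann's theorem on closed operators, $L^*L$ is self-adjoint and nonnegative. The operator $S=(1+L^*L)^{1/2}$ has domain $\mathcal V$, and
$$\|Sv\|^2=\|v\|^2+\|Lv\|^2 .$$

Let $\mathcal K^1$ be the real Banach space of Hermitian trace-class operators, with trace norm $\|\cdot\|_1$. As in [1], we work in its isometric copy
$$\mathcal K=\{\rho=S^{-1}\tau S^{-1}:\tau\in\mathcal K^1\},\qquad \|\rho\|_L=\|\tau\|_1 .$$
Each $\rho\in\mathcal K$ maps $\mathcal H$ into $\mathcal V$, and $L\rho L^*:=(LS^{-1})\tau(LS^{-1})^*$ is trace class. The numbers $\|\rho\|_1$, $\|L\rho\|$ and $\|L\rho L^*\|_1$ are all at most $\|\rho\|_L$. We write
$$E(\rho)=\operatorname{Tr}(L\rho L^*).$$

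The Lindblad equation is
$$\dot\rho=-A\rho,\qquad A\rho=\tfrac12(L^*L\rho+\rho L^*L)-L\rho L^* .$$
Precisely, for $\rho,g\in\mathcal K$, we say that $\rho\in D(A)$ and $A\rho=g$ when
$$\langle\phi,g\phi\rangle=\operatorname{Re}\langle L\phi,L\rho\phi\rangle-\langle L^*\phi,\rho L^*\phi\rangle\qquad\text{for all }\phi\in\mathcal V.\tag{1}$$
Remark 1 below explains why this is the operator of [1].

Finally, let $\mathcal C$ be the span of the $k$ coherent states $|\alpha e^{2\pi im/k}\rangle$, $1\le m\le k$, where $|\beta\rangle=e^{-|\beta|^2/2}\sum_n\beta^n(n!)^{-1/2}|n\rangle$.

**Theorem.**

**(A) Well-posedness.** The operator $-A$ generates a strongly continuous semigroup $(T_t)$ on $\mathcal K$. It preserves positivity and trace, and contracts both $\|\cdot\|_L$ and $\|\cdot\|_1$. For $\rho_0\in D(A)$, the function $\rho(t)=T_t\rho_0$ is the unique $D(A)$-valued solution in $C^1([0,\infty);\mathcal K)$ with initial value $\rho_0$. It satisfies $\|A\rho(t)\|_L\le\|A\rho_0\|_L$.

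**(B) Convergence.** Let $\rho_0\in\mathcal K$ be nonnegative with trace one, and let $\rho(t)=T_t\rho_0$. There is a nonnegative $\bar\rho\in\mathcal K$ of trace one, supported in $\mathcal C$, such that
$$\|\rho(t)-\bar\rho\|_L\le 6\,e^{-k!\,t/2}\|\rho_0\|_L,\qquad \|L(\rho(t)-\bar\rho)L^*\|_1\le e^{-k!\,t}E(\rho_0).$$
If $\rho_0\in D(A)$, then $|\rho_0-\bar\rho|\in\mathcal K$ and $E(\rho_0)\le\operatorname{Tr}(L|\rho_0-\bar\rho|L^*)$.

**(C) Invariants.** Call a bounded Hermitian operator $Q$ *invariant* if $\operatorname{Tr}(QT_t\rho)=\operatorname{Tr}(Q\rho)$ for all $\rho\in\mathcal K$ and $t\ge0$. The invariant operators form a real vector space of dimension exactly $k^2$. It contains $\cos(2\pi mN/k)$ and $\sin(2\pi mN/k)$ for every integer $m$.

Parts (A), (B) and (C) contain Theorems 1, 2 and 3 of [1], respectively.

## 2. Previous work and what is new

The original theorems are due to Azouit, Sarlette and Rouchon [1]. So are the space $\mathcal K$, the Lyapunov function $E$, and the use of $[L,L^*]\ge k!$. Their construction follows Davies [2]. The general theory of minimal semigroups [2, 3] treats existence and trace preservation, but does not by itself give (B).

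There are several later results on this equation.

- Gondolf, Möbus and Rouzé [4] prove a generation theorem for a much larger class of bosonic generators. They use higher moment estimates, approximating semigroups and compact embeddings. For convergence they quote [1].
- Möbus et al. [5, Proposition A.2] give a trace-norm convergence estimate.
- Costa Rico, Gondolf and Möbus [6] build on [4] to prove instantaneous regularization. For $k=2$ they obtain exponential trace-norm convergence uniformly over all states. That further result is not reproved here.
- Liang and Robin [7] study $k=2$ with added photon loss. Their resolvent construction uses the Sylvester integral and the parameter $r<1$ of [1].

To my knowledge, [1] remains the shortest route to the full statement. **The contribution of this paper is a simpler proof.** The table shows what is replaced.

| Step | Proof in [1] | Proof here |
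|---|---|---|
| Spectrum of $L^*L$ | Compact resolvent, by perturbation estimates | Not needed |
| Solving $\rho+\lambda A\rho=f$ | Sylvester integral, fixed point for $r<1$, monotone limit $r\uparrow1$ | A vector identity and a telescoping sum |
| Uniqueness | The fixed-point construction repeated in a second norm | Bessel's inequality |
| Decay of $E$ | Separate computation on finite matrices, and their density in the graph norm of $A$ | Part of the same vector identity |
| Existence of $\bar\rho$ | A stronger weighted space, a compact embedding, uniqueness of cluster points | A Cauchy estimate |

The proof also gives a little more than [1]. It provides an explicit rate for the whole state in $\|\cdot\|_L$, and this rate does not require $\rho_0\in D(A)$.

Some ingredients have classical antecedents. The completed square is a form of the Cayley transform used for matrix Lyapunov equations [8, 9]. Resolvents given by positive series go back to Kato [10] and Davies [2]. Testing on eigenvectors is in the spirit of Kossakowski's criterion [11]. The gap estimate in Section 5 is standard; see [7] for $k=2$. The duality argument for (C) is that of [1].

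Besides basic operator theory, we use one external result, which [1] also uses.

**Hille–Yosida theorem** [12, Chapters 1 and 4]. *Let $A$ be densely defined on a Banach space $X$. Suppose that, for every $\lambda>0$, the map $1+\lambda A:D(A)\to X$ is bijective with inverse of norm at most one. Then*
$$T_tx=\lim_{n\to\infty}(1+tA/n)^{-n}x$$
*defines a strongly continuous contraction semigroup with generator $-A$. For $x\in D(A)$, the orbit $T_tx$ is the unique $D(A)$-valued $C^1$ solution of $\dot y=-Ay$, $y(0)=x$, and $AT_tx=T_tAx$.*

## 3. Elementary facts

**The operator $L$.** Put $c=k!$. For $v\in\mathcal V$, the terms containing $\alpha$ cancel in the following difference:
$$\|L^*v\|^2-\|Lv\|^2=k!\sum_n\left[\binom{n+k}{k}-\binom nk\right]|v_n|^2\ \ge\ c\|v\|^2.\tag{2}$$

The equation $Lv=0$ determines $v_{n+k}$ from $v_n$, so $\dim\ker L\le k$. The $k$ coherent states spanning $\mathcal C$ lie in $\ker L$. They are independent, being eigenvectors of $a$ with distinct eigenvalues. Hence $\ker L=\mathcal C$.

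**The space $\mathcal K$.** Write $[v]=|v\rangle\langle v|$. Diagonalizing $\tau$ shows that the nonnegative elements of $\mathcal K$ are exactly the sums $\rho=\sum_j[v_j]$ with $v_j\in\mathcal V$ and $\sum_j\|Sv_j\|^2<\infty$. Any such sum converges in $\mathcal K$, and
$$\operatorname{Tr}\rho=\sum_j\|v_j\|^2,\qquad E(\rho)=\sum_j\|Lv_j\|^2,\qquad \|\rho\|_L=\operatorname{Tr}\rho+E(\rho).\tag{3}$$
Splitting $\tau$ into its positive and negative parts writes any $\rho\in\mathcal K$ as
$$\rho=\rho'-\rho'',\qquad \rho',\rho''\ge0,\qquad \|\rho\|_L=\|\rho'\|_L+\|\rho''\|_L.\tag{4}$$
From $[v]-[u]=|v\rangle\langle v-u|+|v-u\rangle\langle u|$ we get, for $u,v\in\mathcal V$,
$$\|[v]-[u]\|_L\le(\|Sv\|+\|Su\|)\,\|S(v-u)\|.\tag{5}$$

**Limits.** For fixed $\phi$, both sides of (1) are continuous in $(\rho,g)\in\mathcal K\times\mathcal K^1$. So, for $\rho_n\in D(A)$,
$$\|\rho_n-\rho\|_L\to0,\quad \|A\rho_n-g\|_1\to0,\quad g\in\mathcal K\quad\Longrightarrow\quad\rho\in D(A),\ A\rho=g.\tag{6}$$

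## 4. Well-posedness

**Lemma 1 (existence and decay).** *The domain $D(A)$ is dense in $\mathcal K$. For every $\lambda>0$ and every nonnegative $f\in\mathcal K$, there is a nonnegative $\rho\in D(A)$ with*
$$\rho+\lambda A\rho=f,\qquad \operatorname{Tr}\rho=\operatorname{Tr}f,\qquad (1+\lambda c)E(\rho)\le E(f).$$

*Proof.* **Step 1: one vector.** For $v\in\mathcal V$ put
$$u=(1+\tfrac\lambda2L^*L)^{-1}v,\qquad w=\tfrac\lambda2L^*Lu,\qquad z=\sqrt\lambda\,Lu,$$
so that $v=u+w$. All three vectors lie in $\mathcal V$. Indeed, $u\in D(L^*L)$ means that $u\in\mathcal V$ and $Lu\in D(L^*)=\mathcal V$, and $w=v-u$.

Formula (1) gives
$$\lambda A[u]=|w\rangle\langle u|+|u\rangle\langle w|-[z]=[v]-[u]-[w]-[z].$$
The right side lies in $\mathcal K$. Thus $[u]\in D(A)$ and
$$(1+\lambda A)[u]=[v]-[w]-[z].\tag{7}$$
As $\lambda\to0$, we have $Su=(1+\frac\lambda2L^*L)^{-1}Sv\to Sv$. Hence $[u]\to[v]$ in $\mathcal K$, by (5). The operators $[v]$ span a dense subspace, so $D(A)$ is dense.

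Now fix $\lambda$, and expand $\|u+w\|^2$ and $\|Lu+Lw\|^2$. The cross terms are
$$2\langle u,w\rangle=\|z\|^2,\qquad 2\langle Lu,Lw\rangle=\lambda\|L^*Lu\|^2=\|L^*z\|^2\ge\|Lz\|^2+\lambda c\|Lu\|^2,$$
where the inequality is (2). Therefore
$$\begin{aligned}\|v\|^2&=\|u\|^2+\|w\|^2+\|z\|^2,\\ \|Lv\|^2&\ge(1+\lambda c)\|Lu\|^2+\|Lw\|^2+\|Lz\|^2.\end{aligned}\tag{8}$$
We also have
$$\|v\|^2=\langle v,u\rangle+\tfrac\lambda2\langle Lv,Lu\rangle\le(1+\lambda)\|Sv\|\,\|Su\|.\tag{9}$$

**Step 2: repeat on the remainder.** Let $f_0=f$. Given $f_n=\sum_j[v_j]$, split each $v_j$ as in Step 1 and put
$$\sigma_n=\sum_j[u_j],\qquad f_{n+1}=\sum_j\big([w_j]+[z_j]\big).$$
By (8), these are nonnegative elements of $\mathcal K$. Sum (7) and (8) over $j$, using (6) and (3). This gives $\sigma_n\in D(A)$ and
$$\begin{aligned}(1+\lambda A)\sigma_n&=f_n-f_{n+1},\\ \operatorname{Tr}\sigma_n&=\operatorname{Tr}f_n-\operatorname{Tr}f_{n+1},\\ (1+\lambda c)E(\sigma_n)&\le E(f_n)-E(f_{n+1}).\end{aligned}\tag{10}$$
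The last two lines give $\|\sigma_n\|_L\le\|f_n\|_L-\|f_{n+1}\|_L$. Hence $\|f_n\|_L\le\|f\|_L$, and $\rho=\sum_n\sigma_n$ converges absolutely in $\mathcal K$ to a nonnegative operator.

The remainder vanishes in trace norm, because (9) and Cauchy–Schwarz give
$$\|f_n\|_1=\operatorname{Tr}f_n\le(1+\lambda)\,\|f\|_L^{1/2}\,\|\sigma_n\|_L^{1/2}\longrightarrow0 .$$
Summing (10) over $n$, and using (6) for its first line, proves the three assertions about $\rho$. ∎

**Lemma 2 (uniqueness).** *If $\rho\in D(A)$ and $\lambda>0$, then $\|\rho\|_1\le\|\rho+\lambda A\rho\|_1$. Moreover, $|\rho|\in\mathcal K$.*

*Proof.* Put $f=\rho+\lambda A\rho$. Write $\rho=\sum_jr_j[e_j]$ with orthonormal $e_j$ and real $r_j\ne0$. Each $e_j$ is in the range of $\rho$, hence in $\mathcal V$. Taking $\phi=e_j$ in (1) gives
$$r_j\big(1+\lambda\|Le_j\|^2\big)=\langle e_j,fe_j\rangle+\lambda b_j,$$
where
$$b_j=\langle L^*e_j,\rho L^*e_j\rangle=\sum_ir_i|\langle e_j,Le_i\rangle|^2 .$$
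Take absolute values and sum over $j$:
$$\|\rho\|_1+\lambda\sum_j|r_j|\,\|Le_j\|^2\le\|f\|_1+\lambda\sum_j|b_j| .$$
The right side is finite, since $\sum_j|b_j|\le\|L\rho L^*\|_1$. So the left side is finite, which shows that $|\rho|\in\mathcal K$. Bessel's inequality gives $\sum_j|b_j|\le\sum_i|r_i|\,\|Le_i\|^2$. Cancelling this finite sum leaves $\|\rho\|_1\le\|f\|_1$. ∎

**Proof of (A).** The map $1+\lambda A$ is onto by Lemma 1 and (4), and injective by Lemma 2. By the two lemmas, its inverse preserves positivity and trace and contracts $\|\cdot\|_1$. By Lemma 1 and (3), the inverse contracts $\|\cdot\|_L$ on nonnegative elements. By (4), it does so on all of $\mathcal K$.

The Hille–Yosida theorem now applies, and these properties pass to the limit defining $T_t$. The bound on $A\rho(t)$ follows from $AT_t\rho_0=T_tA\rho_0$. ∎

Since $(1+ct/n)^{-n}\to e^{-ct}$, Lemma 1 and the same limit give
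$$E(T_t\rho)\le e^{-ct}E(\rho)\qquad\text{for all nonnegative }\rho\in\mathcal K.\tag{11}$$

## 5. Convergence

**Proof of (B).** Let $P$ be the orthogonal projection onto $\mathcal C=\ker L$. Any $\sigma=P\sigma P\in\mathcal K^1$ lies in $\mathcal K$, because $S^{-1}P=P$. Since $LP=0$ and $PL^*=0$, formula (1) gives $A\sigma=0$. Thus $T_t\sigma=\sigma$.

We first bound the distance from a state to these fixed points. By (2), the closed operator $L^*$ is bounded below by $\sqrt c$. Its range is therefore closed and equals $(\ker L)^\perp$. For $v\in\mathcal V$, write $y=v-Pv=L^*x$. Then
$$\|y\|^2=\langle x,Lv\rangle\le c^{-1/2}\|y\|\,\|Lv\| .$$
Hence $\|S(v-Pv)\|\le\kappa\|Lv\|$, with $\kappa=\sqrt{1+1/c}$. Also $\|SPv\|=\|Pv\|\le\|Sv\|$. For a nonnegative $\rho=\sum_j[v_j]\in\mathcal K$, inequality (5) and Cauchy–Schwarz now give
$$\|\rho-P\rho P\|_L\le2\kappa\sum_j\|Sv_j\|\,\|Lv_j\|\le2\kappa\sqrt{\|\rho\|_L\,E(\rho)}.\tag{12}$$

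Let $s\ge t$. The contraction $T_{s-t}$ fixes $P\rho(t)P$. So, by (11) and (12),
$$\|\rho(s)-\rho(t)\|_L=\big\|(T_{s-t}-1)\big(\rho(t)-P\rho(t)P\big)\big\|_L\le4\kappa\,e^{-ct/2}\|\rho_0\|_L .$$
Thus $\rho(t)$ converges in $\mathcal K$ to a nonnegative $\bar\rho$ of trace one. Letting $s\to\infty$ gives the first estimate in (B), since $4\kappa\le4\sqrt2<6$.

By (11), $E(\bar\rho)=0$. By (12), $\bar\rho=P\bar\rho P$. In particular $L\bar\rho L^*=0$, and
$$\|L(\rho(t)-\bar\rho)L^*\|_1=E(\rho(t))\le e^{-ct}E(\rho_0).$$

Finally, suppose $\rho_0\in D(A)$. Then $\rho_0-\bar\rho\in D(A)$, so $|\rho_0-\bar\rho|\in\mathcal K$ by Lemma 2. Since $E$ is a positive functional,
$$E(\rho_0)=E(\rho_0-\bar\rho)\le E(|\rho_0-\bar\rho|).\qquad∎$$

## 6. Invariants

**Proof of (C).** By (B) and (4), the limit $T_\infty\rho=\lim_{t\to\infty}T_t\rho$ exists for every $\rho\in\mathcal K$ and is supported in $\mathcal C$. The linear map $T_\infty$ contracts the trace norm, fixes operators supported in $\mathcal C$, and satisfies $T_\infty T_t=T_\infty$.

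The space $\mathcal K$ is dense in $\mathcal K^1$, whose dual is the space of bounded Hermitian operators. So for each Hermitian $X=PXP$ there is a unique bounded Hermitian $Q_X$ with
$$\operatorname{Tr}(Q_X\rho)=\operatorname{Tr}(XT_\infty\rho)\qquad(\rho\in\mathcal K).$$
It is invariant because $T_\infty T_t=T_\infty$. Testing on $\rho=P\rho P$ gives $PQ_XP=X$. Conversely, an invariant $Q$ satisfies $\operatorname{Tr}(Q\rho)=\operatorname{Tr}(QT_\infty\rho)$, so $Q=Q_{PQP}$. Thus $X\mapsto Q_X$ is a linear bijection from the Hermitian operators on $\mathcal C$ onto the invariant operators. Both spaces have dimension $k^2$.

Let $\Pi$ be the projection onto the closed span of the $|n\rangle$ with $n$ in one residue class modulo $k$. It preserves $\mathcal V$ and commutes with $L$ and $L^*$, hence with $S^{-1}$. So $\rho\mapsto\Pi\rho\Pi$ is bounded on $\mathcal K$. Replacing $\phi$ by $\Pi\phi$ in (1) shows that this map preserves $D(A)$ and commutes with $A$. It therefore commutes with $(1+\lambda A)^{-1}$ and with $T_t$. By trace preservation,
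$$\operatorname{Tr}(\Pi\,T_t\rho)=\operatorname{Tr}T_t(\Pi\rho\Pi)=\operatorname{Tr}(\Pi\rho).$$
The operators $\cos(2\pi mN/k)$ and $\sin(2\pi mN/k)$ are real linear combinations of these $k$ projections, so they are invariant. ∎

## 7. Remarks

**1. The domain.** The paper [1] does not spell out $D(A)$. Both sides of (1) are continuous in $\phi$ for the norm $(\sum_n(1+n)^k|\phi_n|^2)^{1/2}$, so it suffices to test on finitely supported $\phi$. Thus $\rho\in\mathcal K$ lies in $D(A)$ exactly when the Fock matrix of $\frac12(L^*L\rho+\rho L^*L)-L\rho L^*$, whose entries are finite sums, represents an element of $\mathcal K$. This is the maximal domain, as in [7].

No smaller choice is possible either. By Lemma 2, $1+\lambda A$ is injective on this domain, so it maps no proper subspace onto $\mathcal K$. Surjectivity is required in [1], so the two operators coincide.

**2. Generality.** The proofs of (A) and (B) apply to any closed, densely defined $L$ on a separable Hilbert space such that $D(L^*)=D(L)$ and $\|L^*v\|^2\ge\|Lv\|^2+c\|v\|^2$ for some $c>0$. One replaces $k!$ by $c$, the space $\mathcal C$ by $\ker L$, and the constant $6$ by $4\sqrt{1+1/c}$. The kernel may be infinite-dimensional, and $L^*L$ need not have discrete spectrum.
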